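\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{ques}[theo]{Question}
\newcommand{\co}{\mathrm{co}}
\newcommand{\exco}{\mathrm{exco}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}

\title{Tur\'an's Problem for Complete $3$-Graphs in the $\ell_p$-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\co_p(G)$ be the sum of the $p$-th powers of the codegrees of a $3$-graph $G$. Maximising $\co_1$ over $K_k^3$-free $3$-graphs is Tur\'an's problem. Balogh, Clemen and Lidick\'y solved the corresponding problem for $\co_2$ asymptotically when $k=4$ and $k=5$, and both results were later made exact.

We determine the maximum of $\co_p$, and the unique extremal $3$-graph of each large order, in three ranges: for $K_4^3$ when $|p-2|<\varepsilon$, for $K_5^3$ when $p>2-\varepsilon$, and for every odd clique $K_k^3$ when $p\ge 2k$. Here $\varepsilon>0$ is an absolute constant. The proof for odd cliques uses no computer assistance. We also show that replacing $2k$ by any function that is $o(k)$ would prove Tur\'an's conjecture for all complete $3$-graphs.
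\end{abstract}

\section{Introduction}

Tur\'an conjectured that the complete $3$-graph $K_k^3$ has Tur\'an density $\pi(K_k^3)=1-4/(k-1)^2$. The conjecture is open for every $k\ge4$. See Sidorenko~\cite{Sid} for its history and the constructions, and \cite{JPILY} for a recent upper bound for the tetrahedron $K_4^3$.

Balogh, Clemen and Lidick\'y~\cite{BCL} proposed to measure a $3$-graph by other norms of its codegree vector. The \emph{codegree} $d_G(xy)$ is the number of edges of $G$ containing $x$ and $y$. For real $p\ge1$ put
\[
\co_p(G)=\sum_{xy\in\binom{V(G)}2}d_G(xy)^p,\qquad
\sigma_p(F)=\lim_{n\to\infty}\frac{\exco_p(n,F)}{\binom n2(n-2)^p},
\]
where $\exco_p(n,F)$ is the maximum of $\co_p$ over $F$-free $3$-graphs on $n$ vertices. The limit exists by the averaging argument of~\cite{BCL} and Jensen's inequality, and $\sigma_1=\pi$. General exponents were studied by Chen, I\v{l}kovi\v{c}, Le\'on, Liu and Pikhurko~\cite{CILLP}.

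Two constructions of Tur\'an are relevant here. The $3$-graph $C_n$ has three classes of almost equal size, and its edges are the triples of types $V_1V_2V_3$ and $V_iV_iV_{i+1}$, with indices modulo~$3$. The $3$-graph $T_{n,\ell}$ has $\ell$ classes of almost equal size, and its edges are the triples not contained in a class. They are $K_4^3$-free and $K_{2\ell+1}^3$-free, respectively. We write $B_n=T_{n,2}$.

The main theorem of~\cite{BCL}, proved with flag algebras, is that $\sigma_2(K_4^3)=1/3$ and $\sigma_2(K_5^3)=5/8$. Bodn\'ar et al.~\cite{Bod} and Chen, Deng, Hou, Liu and Zhang~\cite{CDHLZ} then showed that, for large $n$, the unique extremal $3$-graphs are $C_n$ and $B_n$, respectively. As far as we know, these are the only pairs $(k,p)$ with $k\ge 4$ and $p\ge1$ for which $\sigma_p(K_k^3)$ has been determined. Our first theorem extends both results, and in particular reaches exponents below~$2$.

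\begin{theo}\label{main}
There is $\varepsilon>0$ such that
\[
\sigma_p(K_4^3)=\frac{2^{p+1}+1}{3^{p+1}}\quad\text{for }|p-2|<\varepsilon,
\qquad
\sigma_p(K_5^3)=\frac{2^p+1}{2^{p+1}}\quad\text{for all }p>2-\varepsilon .
\]
Moreover, for each such $p$ and all sufficiently large $n$, the unique extremal $3$-graphs are $C_n$ and $B_n$, respectively.
\end{theo}

Our second theorem treats infinitely many cliques.

\begin{theo}\label{odd}
Let $k=2\ell+1\ge5$ and let $p\ge2k$ be real. For all sufficiently large $n$ we have $\exco_p(n,K_k^3)=\co_p(T_{n,\ell})$, and $T_{n,\ell}$ is the unique extremal $3$-graph. In particular,
\begin{equation}\label{formula}
\sigma_p(K_{2\ell+1}^3)=1-\frac1\ell+\frac1\ell\Big(1-\frac1\ell\Big)^p .
\end{equation}
\end{theo}

It is asked in \cite[Section~5.3]{BCL} whether \eqref{formula} holds for $p=2$ and all $\ell\ge3$. We do not answer this question. The next observation shows that a positive answer would settle Tur\'an's conjecture, and so would any sublinear threshold in Theorem~\ref{odd}.

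\begin{prop}\label{barrier}
Suppose that \eqref{formula} holds along a sequence of pairs $(\ell,p)$ with $p\ge1$ and $p/\ell\to0$. Then $\pi(K_s^3)=1-4/(s-1)^2$ for every $s\ge4$.
\end{prop}

Theorem~\ref{main} relies on the computer-assisted results for $p=2$, and we do not obtain an explicit value of $\varepsilon$. Theorem~\ref{odd} is independent of those results. Its proof combines a random ordering of the vertices with a lower bound on the independence polynomials of the links.

Section~\ref{warm} is a warm-up, in which we handle $K_5^3$ for $p>2$. Section~\ref{prelim} collects our tools. In Section~\ref{oddsec} we prove Theorem~\ref{odd} and Proposition~\ref{barrier}. Section~\ref{near} treats exponents close to $2$ and completes the proof of Theorem~\ref{main}.

\section{Forbidding $K_5^3$ when $p>2$}\label{warm}

The double counting in the next lemma is de Caen's~\cite{dC}. The point is that it is exactly tight for $B_n$, and that it also controls third powers.

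\begin{lemma}\label{ratio}
Let $n\ge6$, $j\in\{2,3\}$ and $\tau_j=\co_j(B_n)/\co_1(B_n)$. Every $K_5^3$-free $3$-graph $G$ on $n$ vertices satisfies $\co_j(G)\le\tau_j\,\co_1(G)$.
\end{lemma}

\begin{proof}
For an edge $e$, let $X(e)-1$ be the number of copies of $K_4^3$ containing $e$. If $S$ spans a $K_4^3$ and $v\notin S$, then some pair of $S$ forms a non-edge with $v$. So at most two triples of $S$ form a $K_4^3$ with $v$. Summing over $S$ and $v$ gives
\[
\sum_e(X-1)(X-2)\le\frac{n-4}2\sum_e(X-1).
\]
Thus $\sum_e h_1(X)\le0$, where $h_1(X)=(X-1)(X-n/2)$. As $X$ is an integer, we also have $h_2(X):=(X-\lfloor n/2\rfloor)(X-\lceil n/2\rceil)\ge0$. Up to additive constants,
\[
h_1-h_2=(n/2-1)X,\qquad nh_1-(n/2+1)h_2=(n/2-1)X^2 .
\]
Hence $\sum_eX(e)^{j-1}\le\theta_j|E(G)|$ for a number $\theta_j$ depending only on $n$ and $j$.

Let $d_1,d_2,d_3\le n-2$ be the codegrees of the pairs of $e$. Counting their common neighbours gives $d_1+d_2+d_3\le2(n-2)+X(e)$. By convexity,
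\[
d_1^{j-1}+d_2^{j-1}+d_3^{j-1}\le2(n-2)^{j-1}+X(e)^{j-1}.
\]
Summing over $e$ bounds $\co_j(G)$ by a multiple of $\co_1(G)=3|E(G)|$. Every inequality used is an equality for $B_n$, so the multiple is $\tau_j$.
\end{proof}

\begin{prop}\label{above}
For $p>2$ and large $n$, $B_n$ is the unique $K_5^3$-free $3$-graph on $n$ vertices maximising $\co_p$.
\end{prop}

\begin{proof}
Divide all codegrees by $n-2$. Those of $B_n$ become $a_1=\lfloor n/2\rfloor/(n-2)$, $a_2=\lceil n/2\rceil/(n-2)$ and $1$. The polynomial $C(x)=(x-a_1)(x-a_2)(x-1)$ is non-positive at every possible scaled codegree. Let $Q$ be the quadratic interpolating $x^p$ at $a_1,a_2,1$, tangentially if $a_1=a_2$. Then $x^p=Q(x)+R(x)C(x)$, where $R(x)$ is the divided difference of $x^p$ at $a_1,a_2,1,x$. We have $R\ge0$, and $R$ is non-decreasing if $p\ge3$. Suppose that $\delta=0$, or that $p\ge3$ and $0\le\delta\le R(0)$. Then at every possible scaled codegree
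\begin{equation}\label{major}
x^p\le Q(x)+\delta C(x)=\gamma+\alpha x^2+\beta\Big(x^2-\frac{\tau_2}{n-2}x\Big)+\delta\Big(x^3-\frac{\tau_3}{(n-2)^2}x\Big),
\end{equation}
where the last equation defines $\alpha,\beta,\gamma$. Equality holds at $a_1,a_2,1$.

We choose $\delta$, independent of $n$, so that $\alpha,\beta>0$ for large $n$. As $n\to\infty$, we have $a_i\to1/2$, $\tau_2/(n-2)\to5/6$ and $\tau_3/(n-2)^2\to3/4$. Comparing derivatives at $1/2$ and divided differences at $1/2,1/2,1$, we see that the limits of $\alpha$ and $\beta$ satisfy
\[
\alpha+\beta/6=s:=p2^{1-p},\qquad \alpha+\beta+2\delta=D:=4\big(1-(p+1)2^{-p}\big).
\]
Both limits are positive if $s<D-2\delta<6s$. For $2<p\le4$ take $\delta=0$. The condition then reads $3p/2+1<2^p<4p+1$, which is true. For $p>4$ take $\delta=(D-5s)/2$. This is positive because $2^p>7p/2+1$. It is admissible because $R(0)\to D-2(s-2^{1-p})>\delta$.

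Now sum \eqref{major} over all pairs of a $K_5^3$-free $3$-graph $G$. By Lemma~\ref{ratio},
\[
\frac{\co_p(G)}{(n-2)^p}\le\gamma\binom n2+\alpha\frac{\co_2(G)}{(n-2)^2},
\]
with equality for $B_n$. For large $n$, $B_n$ is the unique maximiser of $\co_2$ by \cite[Theorem~1.3]{CDHLZ}. Since $\alpha>0$, the proposition follows.
\end{proof}

\section{Preliminaries}\label{prelim}

\subsection{Terminology and notation}
The \emph{link} $L_H(v)$ of a vertex $v$ in a $3$-graph $H$ is the graph on $V(H)\setminus\{v\}$ whose edges are the pairs $yz$ with $vyz\in E(H)$. The degree of $y$ in $L_H(v)$ is $d_H(vy)$. We write $\alpha(H)$ for the largest size of a set containing no edge of $H$. We identify graphs and $3$-graphs with their edge sets. Given a vertex partition, a pair is \emph{crossing} if it meets two classes, and $\cro(L)$ is the number of crossing edges of a graph $L$.

\subsection{Tool 1: Random orderings and independent sets}
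For a graph $L$, let $X_\tau$ contain each vertex independently with probability $\tau$. Put
\[
P_L(\tau)=\Pr(X_\tau\text{ is independent in }L),\qquad I(L)=\int_0^1P_L(\tau)\,d\tau .
\]
Isolated vertices do not affect $I(L)$, and $I(K_{r-1})=2/r$. The following is the standard random ordering argument behind the Caro--Wei and Caro--Tuza bounds; see \cite{CT,DMS}.

\begin{lemma}\label{order}
Every $3$-graph $H$ satisfies $\alpha(H)\ge\sum_vI(L_H(v))$.
\end{lemma}

\begin{proof}
Give the vertices independent uniform labels in $[0,1]$. Keep $v$ unless it has the largest label in some edge. The kept vertices span no edge, and $v$ is kept with probability $I(L_H(v))$.
\end{proof}

\begin{theo}[Sah, Sawhney, Stoner, Zhao {\cite[Theorem~1.7]{SSSZ}}]\label{sssz}
For every graph $L$ and every $\lambda>0$,
\[
\sum_{J\text{ independent}}\lambda^{|J|}\ \ge\ \prod_{y\in V(L)}\big(1+(\deg y+1)\lambda\big)^{1/(\deg y+1)} .
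\]
\end{theo}

We also use the Erd\H os--Gallai inequalities~\cite{EG}. If $c_1\ge c_2\ge\cdots$ are the degrees of a graph, then $\sum_{i\le j}c_i\le j(j-1)+\sum_{i>j}\min(c_i,j)$ for all $j$.

\subsection{Tool 2: Stability in the $\ell_2$-norm}\label{tool2}
The results of this subsection are needed only in Section~\ref{near}. Let $k\in\{4,5\}$. If $k=4$, put $r=3$ and $T=C_n$. If $k=5$, put $r=2$ and $T=B_n$. Let $V_1,\dots,V_r$ be the classes of $T$, let $s=n/r$, and let $\Lambda_i$ be the link in $T$ of a vertex of $V_i$. The statements concern sequences with $n\to\infty$.

\begin{theo}[{\cite[Theorems~1.5 and~1.6]{BCL}}]\label{stab}
If $G$ is $K_k^3$-free on $n$ vertices and $\co_2(G)\ge\co_2(T)-o(n^4)$, then, after relabelling, $|G\triangle T|=o(n^3)$.
\end{theo}

\begin{theo}[\cite{Bod,CDHLZ}]\label{coloured}
Let $L$ be a graph on $V(T)$ in which only $o(n^{k-1})$ copies of $K_{k-1}$ have a vertex set that is complete in $T$.
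\begin{itemize}
\item[(i)] If $k=4$, then $\sum_y\deg_L(y)^2\le(9+o(1))s^3$. If also $|L|+\cro(L)\ge(9/2-o(1))s^2$, then $|L\setminus\Lambda_i|=o(n^2)$ for some $i$.
\item[(ii)] If $k=5$, then $\sum_y\deg_L(y)^2\le(5+o(1))s^3$ and $|L|\le(3/2+o(1))s^2$.
\end{itemize}
\end{theo}

Part (i) is \cite[Theorems~2.2 and~2.3]{Bod}. The second of these assumes that $L$ is ``locally maximal''. This means that there is an $i$ for which $L$ has at least as many edges of the types occurring in $\Lambda_i$ as it has for either other index, so it always holds. Part (ii) is \cite[Corollaries~2.2 and~2.4]{CDHLZ}, combined with the vertex-coloured form of the graph removal lemma.

\section{Odd cliques}\label{oddsec}

Fix $\ell\ge2$ and $p\ge4\ell+2$. Put $N=n/\ell$ and $q=\lfloor N\rfloor$. For a graph $L$ on $n-1$ vertices define
\[
f(c)=1-\Big(1-\frac c{n-2}\Big)^p,\qquad D(L)=\sum_yf(\deg y),\qquad \Psi(L)=I(L)+\beta D(L).
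\]
Here $\beta=\beta(n)>0$ is chosen so that $\Psi(K_{q-1})=\Psi(K_q)$, where cliques are padded with isolated vertices. Theorem~\ref{odd} reduces to the following statement about graphs.

\begin{lemma}\label{linklemma}
For large $n$, the only graphs on $n-1$ vertices minimising $\Psi$ are $K_{q-1}$ and $K_q$.
\end{lemma}

\subsection{Proof of Theorem~\ref{odd}}
Let $G$ be $K_{2\ell+1}^3$-free and let $H$ be its complement. Then $\alpha(H)\le2\ell$ and
\[
\frac{\co_p(G)}{(n-2)^p}=\binom n2-\frac12\sum_vD(L_H(v)).
\]
By Lemmas~\ref{order} and~\ref{linklemma},
\[
2\ell+\beta\sum_vD(L_H(v))\ \ge\ \sum_v\Psi(L_H(v))\ \ge\ n\Psi(K_q).
\]
Both inequalities are equalities for $G=T_{n,\ell}$. Hence $\co_p(G)\le\co_p(T_{n,\ell})$.

If equality holds, then every link of $H$ is $K_{q-1}$ or $K_q$. Let $U_v$ consist of $v$ and the clique in its link. If $u\in U_v\setminus\{v\}$, then the link of $u$ contains $vw$ for all $w\in U_v\setminus\{u,v\}$. So $U_v\subseteq U_u$, and by symmetry $U_u=U_v$. Thus $H$ is a disjoint union of complete $3$-graphs of orders $q$ and $q+1$. Each contributes $2$ to $\sum_vI(L_H(v))=2\ell$, so there are $\ell$ of them and $G=T_{n,\ell}$.\qed

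\subsection{An inequality for degree profiles}
The scaling limit of $f(Ny)$ is $\varphi(y)=1-(1-y/\ell)^p$ for $0\le y\le\ell$. We set $\varphi(y)=1$ for $y>\ell$, so $\varphi$ is concave. Let $b=\varphi(1)+\varphi'(1)$. For $0\le y\le\ell$ we have
\begin{gather}
\varphi(y)\ge1-e^{-4y},\qquad -\varphi''(y)\ge4\varphi'(y),\qquad y^2|\varphi''(y)|\le2\varphi(y),\label{phi1}\\
1\le b<\tfrac87,\qquad\varphi'(\tfrac34)<\tfrac14,\qquad\varphi'(0)\ge4,\qquad\varphi'(0)+\varphi'(\tfrac16)\ge\tfrac{16}3.\label{phi2}
\end{gather}
Indeed, the first two bounds in \eqref{phi1} follow from $c:=(p-1)/\ell\ge4$. The third follows from Taylor's inequality $1\ge(1-u)^p+\binom p2u^2(1-u)^{p-2}$ with $u=y/\ell$. The bound $b\ge1$ holds since $p\ge\ell$. The upper bounds in \eqref{phi2} follow from $\varphi'(y)\le(c+\frac12)e^{-cy}\le\frac92e^{-4y}$ for $y\ge\frac34$. Finally, with $C=p/\ell=\varphi'(0)\ge4$, Bernoulli's inequality gives $\varphi'(\frac16)\ge C\max(0,1-C/6)$, which yields the last bound.

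A \emph{profile} is a non-increasing function $y:[0,\ell]\to[0,\ell]$ such that
\begin{equation}\label{EG}
\int_0^hy(u)\,du\le h^2+\int_h^\ell\min(y(u),h)\,du\qquad\text{for all }h\in[0,\ell].
\end{equation}
For $y,t\ge0$ let
\[
\kappa(y,t)=\int_0^t\frac{ys}{1+ys}\,ds,
\]
which equals $t-y^{-1}\log(1+yt)$ for $y>0$. For a profile $y$ put
\[
\cI=\int_0^\infty\exp\Big(-\int_0^\ell\kappa(y(u),t)\,du\Big)dt,\qquad\cD=\int_0^\ell\varphi(y(u))\,du .
\]

\begin{lemma}\label{profile}
Every profile satisfies $\frac b2\cI+\cD\ge b+\varphi(1)$. Equality is possible only if $y=\mathbf 1_{[0,1]}$ almost everywhere.
\end{lemma}

\begin{proof}
We may assume that $y$ is not almost everywhere zero, since otherwise $\cI=\infty$. Let $\delta=\int_0^\infty e^{-s}(1+s)^{-1}ds=0.596\ldots$ be the Euler--Gompertz constant; we only use $\delta<3/5$. Let $S$ be a random variable with density
\[
\frac1{2-\delta}\cdot\frac{s(2+s)}{1+s}\,e^{-s}\qquad(s>0).
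\]
Direct integration gives $\mathbb E(1+S)=4/(2-\delta)<20/7$ and $\mathbb E(1+S)^{-1}=\delta/(2-\delta)<3/7$. Define
\[
\psi(x)=\mathbb E\,\frac{x(1+S)}{1+xS}=1-(1-x)\,\mathbb E\frac1{1+xS}.
\]
This function is continuous, bounded and strictly increasing, with $\psi(0)=0$ and $\psi(1)=1$. Using Jensen's inequality for the first bound, we get
\begin{equation}\label{psi}
1-\psi(x)\ge\frac{1-x}{1+13x/7}\quad(x\le1),\qquad\psi(x)\le1+\frac37(x-1)\quad(x\ge1).
\end{equation}
Since $\int_s^\infty(1+t)e^{-t}dt=(2+s)e^{-s}$, we also have
\begin{equation}\label{psik}
\int_0^\infty(1+t)e^{-t}\kappa(x,t)\,dt=(2-\delta)\psi(x).
\end{equation}

Let $m\in(0,\ell]$ be the solution of $\int_0^\ell\psi(y(u)/m)\,du=m$. Rescale the profile to $x(u)=y(mu)/m$ on $[0,\ell/m]$. Then $\int\psi(x)=1$, and $x$ satisfies the analogue of \eqref{EG}.

\begin{claim}\label{c1}
$\cI\ge2/m$.
\end{claim}
\begin{proof}
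Rescaling gives $m\cI=\int_0^\infty e^{-K(t)}dt$, where $K(t)=\int\kappa(x(u),t)\,du$. Let $K_0(t)=\kappa(1,t)$, so that $e^{-K_0}=(1+t)e^{-t}$. Integrate the inequality $e^{-K}\ge e^{-K_0}(1+K_0-K)$. By \eqref{psik}, the result is $m\cI\ge2+(2-\delta)(1-\int\psi(x))=2$.
\end{proof}

Let $Q(x)=(1+13x/7)(1+3x/7)$. Put $g(x)=1-(1-x)/Q(x)$ for $x\le1$, and $g(x)=1$ for $x\ge1$.

\begin{claim}\label{c2}
$\int g(x)\ge1$.
\end{claim}
\begin{proof}
Suppose not. Let $h$ be the measure of $\{x>1\}$ and let $A=\{x\le1\}$. Then $\int_Ag(x)<1-h$, so \eqref{EG} gives
\[
\int_{\{x>1\}}(x-1)\le\int_A\min(x,h)-h(1-h)\le\int_A\big(\min(x,h)-hg(x)\big)\le\int_Ax\big(1-g(x)\big).
\]
The last inequality holds pointwise, as one sees by considering $h\le x$ and $h\ge x$. By \eqref{psi}, on $A$ we have $1-\psi\ge(1+3x/7)(1-g)$, that is, $\psi+\frac37x(1-g)\le g$. Therefore
\[
1=\int\psi(x)\le h+\frac37\int_{\{x>1\}}(x-1)+\int_A\psi(x)\le h+\int_Ag(x)<1,
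\]
a contradiction.
\end{proof}

\begin{claim}\label{c3}
If $4/5\le\mu\le\ell$, then $\varphi(\mu x)\ge\varphi(\mu)g(x)$ for all $x\ge0$, with strict inequality for $0<x<1$.
\end{claim}
\begin{proof}
This is clear for $x\ge1$. Let $z=16/5$, and note that $0.04<e^{-z}<0.05$. Let $E(x)=(1-e^{-zx})/(1-e^{-z})$. We have $-E''/E'=z\le4\mu$. By \eqref{phi1}, $\varphi(\mu x)/\varphi(\mu)$ is therefore a concave function of $E(x)$ on $[0,1]$. The two functions agree at $0$ and $1$, so $\varphi(\mu x)/\varphi(\mu)\ge E(x)$.

It remains to show that $E>g$ on $(0,1)$. Write $1-E(x)=(1-x)F(x)/F(0)$, where $F(x)=(e^{z(1-x)}-1)/(1-x)$. It suffices to show that $FQ$ is strictly decreasing. We have
\[
-(\log F)'(x)=\frac z2+\frac z2\,\mathcal L\Big(\frac{z(1-x)}2\Big),\qquad\mathcal L(w)=\coth w-\frac1w .
\]
The Langevin function $\mathcal L$ is concave for $w\ge0$, by the classical inequality $\cosh w\le(\sinh w/w)^3$. The function $(\log Q)'=13/(7+13x)+3/(7+3x)$ is convex. So it is enough to check $-(\log F)'>(\log Q)'$ at the endpoints. At $x=0$ we have $z/(1-e^{-z})-1>7/3>16/7$. At $x=1$ we have $8/5>19/20$.
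\end{proof}

Suppose first that $m<4/5$. By concavity and Claim~\ref{c3}, $\varphi(mx)\ge\frac{5m}4\varphi(\frac45x)\ge\frac{5m}4\varphi(\frac45)g(x)$. Claim~\ref{c2} and \eqref{phi1} give $\cD\ge\frac54(1-e^{-16/5})m^2>\frac{32}{27}m^2$. By Claim~\ref{c1}, the AM--GM inequality and $1\le b<8/7$,
\[
\frac b2\cI+\cD>\frac bm+\frac{32}{27}m^2\ge2b^{2/3}\ge b+1\ge b+\varphi(1).
\]

Now suppose that $m\ge4/5$. The three claims give $\frac b2\cI+\cD\ge b/m+m\varphi(m)$. The derivative of the right-hand side has the sign of $m^2\varphi(m)+m^3\varphi'(m)-b$. This expression vanishes at $m=1$. It is strictly increasing, because its derivative is at least $4m^2\varphi'(m)$ by \eqref{phi1}. Hence $b/m+m\varphi(m)\ge b+\varphi(1)$, with equality only for $m=1$.

Equality in the lemma thus forces $m=1$ and $\varphi(y)=\varphi(1)g(y)$ almost everywhere. So $y\in\{0,1\}$ almost everywhere, and $\int\psi(y)=1$ gives $y=\mathbf 1_{[0,1]}$.
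\end{proof}

\subsection{Proof of Lemma~\ref{linklemma}}
Suppose that for infinitely many $n$ there is a minimiser $L$ other than $K_{q-1}$ and $K_q$. We pass to subsequences freely. The definition of $\beta$ gives
\[
\beta=\frac{2}{q(q+1)\,\big(qf(q-1)-(q-1)f(q-2)\big)}=\frac{2/b+o(1)}{N^2}.
\]
Consequently $N\Psi(L)\le N\Psi(K_q)=2+2\varphi(1)/b+o(1)$.

\begin{claim}\label{nearclique}
There is a set $B$ of $\lfloor N\rfloor$ vertices such that $L$ differs from the complete graph on $B$ in $o(N^2)$ edges.
\end{claim}
\begin{proof}
Let $c_1\ge c_2\ge\cdots$ be the degrees of $L$, continued by zeros. By Helly's selection theorem, we may assume that $u\mapsto c_{\lceil uN\rceil}/N$ converges pointwise on $(0,\ell]$ to a function $y$. By the Erd\H os--Gallai inequalities, $y$ is a profile. Also $D(L)/N\to\cD$. For $\lambda=t/N$, Theorem~\ref{sssz} gives
\[
-\log P_L\Big(\frac\lambda{1+\lambda}\Big)\le\sum_{i=1}^{n-1}\Big(\log(1+\lambda)-\frac{\log(1+(c_i+1)\lambda)}{c_i+1}\Big)\longrightarrow\int_0^\ell\kappa(y(u),t)\,du .
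\]
Substituting $\tau=t/(N+t)$ in $I(L)$ and using Fatou's lemma, we get $\liminf NI(L)\ge\cI$. Hence $\cI+\frac2b\cD\le2+2\varphi(1)/b$, and Lemma~\ref{profile} gives $y=\mathbf 1_{[0,1]}$ almost everywhere. Let $B$ consist of the $\lfloor N\rfloor$ vertices of largest degree. The degrees in $B$ sum to $(1+o(1))N^2$, and the remaining degrees sum to $o(N^2)$. The claim follows.
\end{proof}

Let $B'\subseteq B$ have size $(a+o(1))N$, with $a>0$. Then $|X_{t/N}\cap B'|$ is asymptotically Poisson with mean $at$. The set $X_{t/N}\cap B'$ contains a non-adjacent pair with probability $o(1)$. So it is independent with probability $(1+at)e^{-at}+o(1)$. This probability is also at most $\rho^{\lfloor t\rfloor}$ for a fixed $\rho<1$, because $X_{t/N}$ stochastically contains the union of $\lfloor t\rfloor$ independent copies of $X_{1/N}$. Dominated convergence therefore applies to the integrals below.

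For a pair $vw$ let
\[
J(vw)=I(L-vw)-I(L+vw)=\int_0^1\tau^2\Pr(\mathcal E_\tau)\,d\tau ,
\]
where $\mathcal E_\tau$ is the event that $X_\tau\setminus\{v,w\}$ is independent and contains no neighbour of $v$ or $w$. Since $L$ minimises $\Psi$, an edge $vw$ satisfies
\begin{equation}\label{edge}
N^3J(vw)\ge\frac2b\Big(\varphi'\Big(\frac{\deg v}N\Big)+\varphi'\Big(\frac{\deg w}N\Big)\Big)-o(1).
\end{equation}
A non-edge satisfies the reverse inequality, with $+o(1)$ in place of $-o(1)$.

\begin{claim}\label{nolight}
There is $\eta>0$ such that every non-isolated vertex has degree at least $\eta N$.
\end{claim}
\begin{proof}
Otherwise there is an edge $vw$ with $\deg v=o(N)$. If $\deg w\le N/6$, we use
\[
N^3J(vw)\le\int_0^\infty t^2(1+t)e^{-t}dt+o(1)=8+o(1).
\]
Then \eqref{edge} gives $\varphi'(0)+\varphi'(\frac16)\le4b$, contrary to \eqref{phi2}.

If $\deg w>N/6$, choose a set $Y$ of $(\frac16+o(1))N$ neighbours of $w$ other than $v$. Choose also $B'\subseteq B\setminus(Y\cup\{v,w\})$ of size $(\frac56+o(1))N$. The event $\mathcal E_\tau$ requires that $X_\tau$ avoids $Y$ and is independent on $B'$. So
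\[
N^3J(vw)\le\int_0^\infty t^2\Big(1+\frac{5t}6\Big)e^{-t}dt+o(1)=7+o(1).
\]
Now \eqref{edge} gives $7\ge2\varphi'(0)/b\ge8/b$, again contrary to \eqref{phi2}.
\end{proof}

Let $U$ be the set of non-isolated vertices. By Claims~\ref{nearclique} and~\ref{nolight}, $|U\triangle B|=o(N)$. Let $v\in U$ have degree $(x+o(1))N$, where $0<x\le1$. Deleting all edges at $v$ increases $I$ by
\[
\int_0^1\tau\Pr\big(X_\tau\setminus\{v\}\text{ is independent and meets }N_L(v)\big)d\tau
=\frac{1+o(1)}{N^2}\int_0^\infty t\cdot xte^{-t}dt=\frac{2x+o(1)}{N^2}.
\]
It decreases $D$ by at least $\varphi(x)-o(1)$. Minimality gives $\varphi(x)\le bx$. For $x\le\frac34$, however, $\varphi(x)/x\ge\frac43(1-e^{-3})>\frac87>b$. So all vertices of $U$ have degree greater than $3N/4$ when $n$ is large.

Suppose that $vw$ is a non-edge in $U$. The event that $X_\tau$ avoids $U\setminus\{v,w\}$ shows that $N^3J(vw)\ge2-o(1)$. On the other hand, the reverse of \eqref{edge} gives $N^3J(vw)\le\frac4b\varphi'(\frac34)+o(1)\le1+o(1)$. This is a contradiction, so $U$ is a clique.

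Thus $L=K_{r-1}$ with $r=(1+o(1))N$. In this range, the function $r\mapsto2/r+\beta(r-1)f(r-2)$ has second derivative
\[
N^{-3}\Big(4+\frac2b\big(2\varphi'(1)+\varphi''(1)\big)+o(1)\Big),
\]
which is positive because $|\varphi''(1)|\le2\varphi(1)\le2b$. The function takes equal values at $q$ and $q+1$. Hence $r\in\{q,q+1\}$, contrary to the choice of $L$.\qed

\subsection{Discussion on cliques}

\begin{proof}[Proof of Proposition~\ref{barrier}]
Fix $s\ge4$ and let $t=1-\pi(K_s^3)$. Tur\'an's constructions give $t\le4/(s-1)^2$. There are arbitrarily large $3$-graphs with independence number at most $s-1$ and edge density tending to $t$. Take $j=\lfloor2\ell/(s-1)\rfloor$ disjoint copies of one of them. The complement of this union is $K_{2\ell+1}^3$-free, and its edge density tends to $1-t/j^2$. By Jensen's and Bernoulli's inequalities, $\sigma_p(K_{2\ell+1}^3)\ge1-pt/j^2$.

When $p/\ell\to0$, formula \eqref{formula} gives $1-\sigma_p(K_{2\ell+1}^3)=(1-o(1))p/\ell^2$. Hence $t\ge(1-o(1))j^2/\ell^2$, and the right-hand side tends to $4/(s-1)^2$.
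\end{proof}

Even cliques behave differently, and we do not determine $\sigma_p(K_k^3)$ for any even $k\ge6$. For the tetrahedron, the formula in Theorem~\ref{main} cannot hold for all $p\ge2$. At $p=4$ it gives $11/81<0.136$, whereas the construction $C_n$ with class proportions $0.7,0.15,0.15$ gives more than $0.140$.

\begin{ques}
For which $p$ is $C_n$ asymptotically extremal for $\exco_p(n,K_4^3)$?
\end{ques}

\section{Proof of Theorem~\ref{main}}\label{near}

By Proposition~\ref{above}, it remains to treat exponents close to $2$. We follow the outline of \cite{Bod,CDHLZ}, first showing that every link is close to a link of the construction. Their local modifications are then replaced by one charging argument, which covers both cliques.

Fix $k\in\{4,5\}$ and use the notation of Section~\ref{tool2}. If no $\varepsilon$ works, then there is a sequence with $n\to\infty$ and $p\to2$ along which some $K_k^3$-free maximiser $G$ of $\co_p$ is not isomorphic to $T$. All asymptotics refer to this sequence. Since $x^p\to x^2$ uniformly on $[0,1]$, we have $\co_2(G)\ge\co_2(T)-o(n^4)$. By Theorem~\ref{stab}, we may assume that $|G\triangle T|=o(n^3)$.

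\begin{claim}\label{links}
Uniformly over $v\in V(G)$, we have $\min_i|L_G(v)\triangle\Lambda_i|=o(n^2)$.
\end{claim}
\begin{proof}
Let
\[
w(v)=\sum_yd_G(vy)^p+p\sum_{yz\in L_G(v)}d_G(yz)^{p-1},
\]
so that $\sum_vw(v)=(p+2)\co_p(G)$. Replace $v$ by a clone of another vertex $v'$, with no edge containing both $v'$ and its clone. This preserves $K_k^3$-freeness and changes $\co_p$ by $w(v')-w(v)+o(n^{p+1})$. Hence every $v$ satisfies $w(v)\ge(p+2)\co_p(G)/n-o(n^{p+1})$.

Write $L=L_G(v)$. In $T$, crossing pairs have codegree $2s+O(1)$ and the other pairs have codegree $s+O(1)$. Using $p\to2$ and $|G\triangle T|=o(n^3)$, we obtain
\[
\sum_y\deg_L(y)^2+2s\big(|L|+\cro(L)\big)\ge\frac4n\co_2(T)-o(n^3)=
\begin{cases}(18-o(1))s^3&\text{if }k=4,\\(10-o(1))s^3&\text{if }k=5.\end{cases}
\]
If the vertex set of a $K_{k-1}$ in $L$ is complete in $T$, then it contains a triple of $T\setminus G$. So Theorem~\ref{coloured} applies to $L$.

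For $k=4$ it gives $|L|+\cro(L)\ge(9/2-o(1))s^2$, and then $|L\setminus\Lambda_i|=o(n^2)$ for some $i$. Since $|\Lambda_i|+\cro(\Lambda_i)=(9/2+o(1))s^2$, the claim follows.

For $k=5$ it gives $|L|=(3/2+o(1))s^2$ and $\cro(L)=(1-o(1))s^2$. So $L$ contains $|L[V_1]|\,|L[V_2]|-o(n^4)$ copies of $K_4$ with two vertices in each class. Hence one of $L[V_1]$ and $L[V_2]$ has $o(n^2)$ edges, and the other is almost complete.
\end{proof}

Move each vertex $v$ to the class indicated by Claim~\ref{links}. Only $o(n)$ vertices move, because $|G\triangle T|=o(n^3)$ and distinct $\Lambda_i$ differ in $\Omega(n^2)$ pairs. Let $T'$ be the construction on the new classes, which we still call $V_1,\dots,V_r$. They have size $s+o(n)$, and every vertex lies in $o(n^2)$ triples of $G\triangle T'$.

Call the triples of $G\setminus T'$ \emph{bad} and those of $T'\setminus G$ \emph{missing}. Let $b(e)$ and $m(e)$ be the numbers of bad and missing triples containing a pair $e$.

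\begin{claim}\label{struct}
The following statements hold.
\begin{itemize}
\item[(i)] For every bad triple $xyz$ there is a class $W$, disjoint from it, such that for all but $o(n)$ vertices $u\in W$ one of $xyu,xzu,yzu$ is missing.
\item[(ii)] Every pair $e$ has $b(e)\le s+o(n)$. All but $o(n)$ of the bad triples containing $e$ contain a non-crossing pair other than $e$.
\end{itemize}
\end{claim}
\begin{proof}
Let $k=5$. Bad triples lie inside a class, which gives (ii). For (i), let $W$ be the other class. If $u,u'\in W$ are both exceptional, then $K_5^3$-freeness forces one of $xuu',yuu',zuu'$ to be missing. So there are $o(n)$ exceptional vertices.

Let $k=4$. A bad triple has type $V_iV_iV_i$ or $V_iV_iV_{i-1}$, and (i) holds with $W=V_{i+1}$. If $e$ meets $V_i$ and $V_{i-1}$, then every bad triple containing it has its third vertex in $V_i$, and (ii) follows. Now let $e=xy\subseteq V_i$. If $xyu$ and $xyu'$ are bad with $u,u'\in V_{i-1}$, then $xuu'$ or $yuu'$ is missing. So there are $o(n)$ such vertices $u$. All other bad triples containing $e$ lie in $V_i$, and (ii) follows again.
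\end{proof}

\begin{claim}\label{equal}
$G=T'$.
\end{claim}
\begin{proof}
Let $\gamma=1/200$ and $\Gamma=\{e:m(e)\ge\gamma n\}$. The graph $\Gamma$ has maximum degree $o(n)$. So each of its pairs lies in $o(n)$ triples that contain a second pair of $\Gamma$. By Claim~\ref{struct}(i), every bad triple contains a pair of $\Gamma$. Hence $b(e)=o(n)$ for $e\notin\Gamma$.

Call $e\in\Gamma$ \emph{active} if it is the only pair of $\Gamma$ in some bad triple. By Claim~\ref{struct}(i), an active pair lies in at least $s-3\gamma n$ missing triples whose other two pairs are crossing and not in $\Gamma$. An inactive pair of $\Gamma$ has $b(e)=o(n)$.

Put $\Delta(e)=\big(d_G(e)^p-d_{T'}(e)^p\big)/(pn^{p-1})$. Let $\omega(e)=2/r$ if $e$ is crossing, and $\omega(e)=1/r$ otherwise. By the mean value theorem and Claim~\ref{struct}(ii),
\[
\Delta(e)\le
\begin{cases}
(\omega(e)+2\gamma)\,b(e)-(\omega(e)-2\gamma)\,m(e)&\text{if }e\notin\Gamma,\\
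0&\text{if }e\in\Gamma\text{ is inactive},\\
4\gamma n&\text{if }e\in\Gamma\text{ is active}.
\end{cases}
\]
Distribute the bound for each $e\notin\Gamma$ over the triples containing it: each bad triple receives $\omega(e)+2\gamma$, and each missing triple receives $-(\omega(e)-2\gamma)$. Triples containing no pair of $\Gamma$ receive a non-positive amount. Triples containing at least two pairs of $\Gamma$ receive at most $o(n)|\Gamma|$ in total. Every other triple passes its amount to its unique pair of $\Gamma$.

Including its own term $\Delta(e)$, an inactive pair of $\Gamma$ ends with at most
\[
-(\gamma n-o(n))\Big(\frac2r-4\gamma\Big)\le-\frac{\gamma n}3 .
\]
By Claim~\ref{struct}(ii), an active pair ends with at most
\[
4\gamma n+s\Big(\frac3r+4\gamma\Big)-(s-3\gamma n)\Big(\frac4r-4\gamma\Big)+o(n)\le\Big(-\frac19+14\gamma+o(1)\Big)n\le-\frac{\gamma n}3 .
\]
So $\Gamma\ne\emptyset$ would give $\co_p(G)<\co_p(T')$, contrary to the maximality of $G$. Thus $\Gamma=\emptyset$ and there are no bad triples. Hence $G\subseteq T'$, and maximality gives $G=T'$.
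\end{proof}

It remains to show that the classes are balanced. Write $|V_i|=nv_i$ and $v_i=1/r+u_i$, so that $\sum u_i=0$ and $|u|=o(1)$. The quantity $\co_p(T')/n^{p+2}$ is given by a smooth function of $u$ near $0$. This function is invariant under cyclic shifts, so its gradient along $\sum u_i=0$ vanishes at $0$. Along our sequence it converges in $C^2$ near $0$ to
\begin{align*}
\sum_i\Big(v_iv_{i+1}(1-v_{i+1})^2+\tfrac12v_i^2v_{i+1}^2\Big)&=\tfrac16-\tfrac13|u|^2+O(|u|^3)&&\text{if }k=4,\\
v_1v_2+v_1^2v_2^2&=\tfrac5{16}-\tfrac34|u|^2+O(|u|^3)&&\text{if }k=5.
\end{align*}
It therefore equals its value at $0$ minus $(c+o(1))|u|^2$, where $c\in\{1/3,3/4\}$. A balanced partition has $|nu|^2\le2/3$, and every other partition has $|nu|^2\ge2$. By maximality, the partition is balanced. So $G$ is isomorphic to $T$, a contradiction.

Finally, the values of $\sigma_p$ in Theorem~\ref{main} are the limits of $\co_p(C_n)$ and $\co_p(B_n)$ divided by $\binom n2(n-2)^p$.\qed

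\begin{thebibliography}{99}

\bibitem{BCL} J.~Balogh, F.~C. Clemen and B.~Lidick\'y. Solving Tur\'an's tetrahedron problem for the $\ell_2$-norm. \emph{J. Lond. Math. Soc. (2)} 106, 2022. arXiv:2108.10408.

\bibitem{Bod} L.~Bodn\'ar, W.~Chen, J.~Deng, J.~Hou, X.~Liu, J.~Song, J.~Yang and Y.~Zhang. Tetrahedron conjecture in the $\ell_2$-norm. arXiv:2511.12506, 2025.

\bibitem{CT} Y.~Caro and Z.~Tuza. Improved lower bounds on $k$-independence. \emph{J. Graph Theory} 15:99--107, 1991.

\bibitem{CDHLZ} W.~Chen, J.~Deng, J.~Hou, X.~Liu and Y.~Zhang. Vertex-colored Tur\'an theorems with applications in extremal hypergraph problems. arXiv:2606.02210, 2026.

\bibitem{CILLP} W.~Chen, D.~I\v{l}kovi\v{c}, J.~Le\'on, X.~Liu and O.~Pikhurko. Nondegenerate Tur\'an problems under $(t,p)$-norms. arXiv:2406.15934, 2024.

\bibitem{dC} D.~de Caen. Extension of a theorem of Moon and Moser on complete subgraphs. \emph{Ars Combin.} 16:5--10, 1983.

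\bibitem{DMS} K.~Dutta, D.~Mubayi and C.~R. Subramanian. New lower bounds for the independence number of sparse graphs and hypergraphs. arXiv:1102.4856, 2011.

\bibitem{EG} P.~Erd\H os and T.~Gallai. Graphs with prescribed degrees of vertices (in Hungarian). \emph{Mat. Lapok} 11:264--274, 1960.

\bibitem{JPILY} G.~Jeong, S.~Park, S.~Im, J.~Lee and H.~Yang. A new upper bound for the Tur\'an density of the tetrahedron. arXiv:2609.27495, 2026.

\bibitem{SSSZ} A.~Sah, M.~Sawhney, D.~Stoner and Y.~Zhao. The number of independent sets in an irregular graph. \emph{J. Combin. Theory Ser. B} 138:172--195, 2019. arXiv:1805.04021.

\bibitem{Sid} A.~Sidorenko. What we know and what we do not know about Tur\'an numbers. \emph{Graphs Combin.} 11:179--199, 1995.

\end{thebibliography}

\end{document}
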